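\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,url}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathbb G}
\newcommand{\Pro}{\mathbb P}
\newcommand{\MZV}{\mathcal Z}
\newcommand{\Or}{\mathcal O}
\newcommand{\Hy}{\mathcal H}
\newcommand{\Mot}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\mathbf e}

\begin{document}
\title{Feynman periods of vertex width three by a change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brown proved that the periods of a Feynman graph of vertex width at most three
are multiple zeta values, and that its motive is mixed Tate. We give a short
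proof, which includes his bound for the weight of the residue. An explicit
change of variables factors the graph polynomial, the Schwinger parameters and
the Jacobian into linear forms. The resulting integrals can be evaluated with
polylogarithms in a single variable. The statement about the motive reduces to
linear algebra on a quadric in five variables.
\end{abstract}
\maketitle

\subsection{Background}
Consider a connected graph $G$ with $N\geq 1$ edges and $h_G$ independent
cycles. Multiple edges and tadpoles are allowed. Its graph polynomial is the
sum over spanning trees
$$\Psi_G=\sum_T\prod_{e\notin T}\alpha_e\ .$$
The graph is \emph{primitive divergent} if $N=2h_G$, while every non-empty
strict subgraph $\gamma$ has more than $2h_\gamma$ edges. In that case the
\emph{residue}
$$I_G=\int_{\R_+^{N-1}}\frac{d\alpha_1\cdots d\alpha_{N-1}}{\Psi_G^2}\bigg|_{\alpha_N=1}\ ,
\qquad \R_+=(0,\infty)\ ,$$
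converges \cite[\S5]{BEK}. It is a projective integral, so any other parameter
may be set to $1$ in place of $\alpha_N$. Broadhurst and Kreimer \cite{BK}
observed that many residues are rational linear combinations of multiple zeta
values
$$\zeta(n_1,\ldots,n_r)=\sum_{0<k_1<\cdots<k_r}k_1^{-n_1}\cdots k_r^{-n_r}\ ,
\qquad n_i\geq1,\ n_r\geq 2\ .$$
For $w\geq0$, let $\MZV_w$ be the $\Q$-span of $1$ and the multiple zeta values
of weight $n_1+\cdots+n_r\leq w$. Put $\MZV_w=0$ for $w<0$.

Bloch, Esnault and Kreimer \cite{BEK} realized $I_G$ as a period of a relative
cohomology group. We use the variant $\Mot_G$ of \cite[\S4]{Br}, recalled in
\S\ref{sectmotive}. The cohomology of a graph hypersurface is not mixed Tate in
general \cite{BB,BS}, but Brown found a combinatorial condition which controls
both periods and cohomology. One writes $vw(G)\leq3$, and says that $G$ has
\emph{vertex width} at most $3$, if its edges can be ordered so that, for every
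$r$, at most three vertices lie both on one of the first $r$ edges and on one of
the others. The purpose of this paper is to reprove his theorem.

\begin{thm}[Brown]\label{main}
Let $G$ be a connected graph with $N$ edges and $vw(G)\leq 3$.
\begin{enumerate}
\item[(i)] Let $P$ be a polynomial over $\Q$ in the $\alpha_e$, the
$\log\alpha_e$ and $\log\Psi_G$, of total degree at most $k$ in the logarithms,
and let $m\in\Z$. Then
$$\int_{\R_+^{N-1}}\frac{P}{\Psi_G^m}\bigg|_{\alpha_N=1}d\alpha_1\cdots d\alpha_{N-1}\ \in\ \MZV_{N-1+k}$$
whenever the integral converges absolutely.
\item[(ii)] If $G$ is primitive divergent and $N>2$, then $I_G\in\MZV_{N-3}$.
\item[(iii)] The mixed Hodge structure $\Mot_G$ is mixed Tate.
\end{enumerate}
\end{thm}

Part (i) covers arbitrary numerators and all orders of the $\eps$-expansion. The
only graph excluded from (ii) is the one-loop graph with two edges, for which
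$I_G=1$.

In \cite{Br} this result is the combination of Theorems 1--3 with a positivity
theorem in \S9. The proof bounds the Landau varieties of the partial integrals
by iterated resultants, shows that these factor into Dodgson polynomials
(`matrix type'), and integrates in the bar construction of the moduli spaces
$\mathfrak M_{0,n}$. The simplest proof known to us that the periods are
multiple zeta values is Panzer's \cite[\S2.4 and Chapter 3]{Pa}. He replaces the
Dodgson identities by recursions for `forest functions' of three variables, and
analyses these by polynomial reduction and regularized limits of hyperlogarithms
depending on parameters. Brown and Schnetz \cite{BS} had used a related
recursion to count points on the graph hypersurfaces.

The proof below needs no Landau varieties, reduction algorithms or
polylogarithms in several variables. In particular it bypasses the notions of
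matrix type and linear reducibility. We do not reprove the statements of
\cite{Br} about these notions, which also apply to other hypersurfaces.

\subsection{Overview}
We keep Panzer's idea of building the graph one edge at a time, with three
marked vertices. Up to a common factor, three spanning forest polynomials form a
vector $\xi$, and each new edge increases one coordinate of $\xi$. The only
non-linear expression which appears is
$$q(\xi)=\xi_1\xi_2+\xi_1\xi_3+\xi_2\xi_3
=\xi_1\xi_2\xi_3\Big(\frac1{\xi_1}+\frac1{\xi_2}+\frac1{\xi_3}\Big)\ .$$
Instead of integrating after each step, we take the \emph{reciprocals of all the
successive values} of the $\xi_i$ as new coordinates. The whole integrand then
splits into linear forms of the following kind.

A \emph{coloured simplex} is an open simplex
$\Delta=\{u\in\R_+^n: u_1+\cdots+u_n=1\}$, with measure
$du=du_1\cdots du_{n-1}$, together with a colour $\kappa(j)$ for each index $j$.
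Its \emph{forms} are
\begin{equation}\label{forms}
u_k\ ,\qquad s_k=\sum_{j\leq k}u_j\ ,\qquad
y_k=\sum_{j\leq k,\ \kappa(j)=\kappa(k)}u_j\ ,\qquad 1\leq k\leq n\ .
\end{equation}
A \emph{monomial} on a product of coloured simplices is a product of integer
powers of forms of the factors, with coefficient $1$.

To integrate monomials we remove one coordinate at a time and differentiate with
respect to it. The differential equation is the usual one for powers of linear
forms, studied by Aomoto \cite{Ao}, and the induction is modelled on Terasoma's
treatment of Selberg integrals \cite{Te}. The point to check is that its only
singularities are $0,1,\infty$. See \cite{To} for another approach to periods of
arrangements, which applies to certain supersolvable ones.

\subsection{Plan of the paper}
In \S\ref{sectgraphs} we recall how spanning forest polynomials change when an
edge is added. The change of variables is constructed in \S\ref{sectchange}.

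\begin{thm}\label{thmchart}
If $G$ is connected and $vw(G)\leq3$, there is a diffeomorphism from a product
of coloured simplices onto $\{\alpha\in\R_+^N:\alpha_N=1\}$ under which every
$\alpha_e$, the polynomial $\Psi_G$ and the absolute value of the Jacobian
become monomials.
\end{thm}

For these graphs, this is a direct passage from a `non-linear' to a `linear'
integral representation, in the language of \cite{BrNL}. Section
\ref{sectlinear}, which does not involve Feynman graphs, evaluates the linear
integrals.

\begin{thm}\label{thmlinear}
Let $X$ be a product of coloured simplices of total dimension $d$. Let $g$ be a
$\Q$-linear combination of terms, each of which is a monomial times at most $k$
logarithms of monomials. The ordering and colouring of the coordinates of each
simplex may vary from term to term. If $g$ is absolutely integrable, then
$\int_Xg\,du\in\MZV_{d+k}$.
\end{thm}

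Theorem \ref{main}(i) follows at once from these two results. In
\S\ref{sectresidue} we deduce (ii) by integrating out the last three edges
explicitly. Part (iii) is proved in \S\ref{sectmotive}, which depends only on
\S\ref{sectgraphs}. Apart from the convergence of $I_G$, we quote only the
classical facts on polylogarithms listed in \S\ref{sectpolylog}, and textbook
facts on spanning trees, toric varieties and mixed Hodge structures.

\section{Preliminaries on graphs}\label{sectgraphs}
The material of this section is known in substance \cite{BS,BY,Pa}. We include
the short proofs.

\subsection{Orderings of width three}
Given an ordering $e_1,\ldots,e_N$ of the edges, let $L_r$ be the subgraph
formed by $e_1,\ldots,e_r$, and let $V_r$ be the set of its vertices which lie
on a later edge. The ordering has \emph{width} $\max_r|V_r|$. Deleting or
contracting an edge does not increase the width, so the condition $vw\leq3$
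passes to minors.

A connected graph is \emph{separable} if its edges can be divided into two
non-empty subgraphs $G_1,G_2$ with a single common vertex. Then $G_1,G_2$ are
connected and $\Psi_G=\Psi_{G_1}\Psi_{G_2}$. An inseparable graph with $N\geq2$
has no tadpoles and no vertices of degree one.

\begin{lem}\label{lemstep}
Let $G$ be inseparable, with an ordering of width at most $3$, and let
$1\leq r<N$. Then $|V_r|\in\{2,3\}$, and one of the following holds.
\begin{enumerate}
\item[(a)] The edge $e_{r+1}$ joins two vertices of $V_r$, and
$V_{r+1}\subseteq V_r$.
\item[(b)] It joins some $v\in V_r$ to a vertex $v'$ outside $L_r$, and
$V_{r+1}$ is $V_r\cup\{v'\}$ or $(V_r\setminus\{v\})\cup\{v'\}$. It is the
latter if $|V_r|=3$.
\end{enumerate}
\end{lem}
\begin{proof}
Inseparability gives $|V_r|\geq2$. An end of $e_{r+1}$ which lies in $L_r$
belongs to $V_r$. An end outside $L_r$ belongs to $V_{r+1}$, since it lies on
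another edge. So does every vertex of $V_r$ which is not an end of $e_{r+1}$.
The lemma now follows from $|V_{r+1}|\leq3$.
\end{proof}

\subsection{Spanning forest polynomials}
Let $L$ be a connected graph with three marked vertices $v_1,v_2,v_3$, called
\emph{terminals}, which may coincide. When discussing terminals we write
$\{i,j,k\}=\{1,2,3\}$. The \emph{forest vector} $f=(f_0,\ldots,f_4)$ of $L$
consists of the sums of $\prod_{e\notin F}\alpha_e$ over the following spanning
forests $F$:
\begin{itemize}
\item for $f_0=\Psi_L$, a single tree;
\item for $f_i$, two trees, one containing $v_i$ and the other $v_j,v_k$;
\item for $f_4$, three trees, containing one terminal each.
\end{itemize}
These are homogeneous of degrees $h_L$, $h_L+1$ and $h_L+2$ respectively. The
sum over all forests with two trees which separate $v_j$ from $v_k$ is
$\Phi_L=f_j+f_k$.

There are two kinds of \emph{moves}, each of which adds an edge with parameter
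$\alpha$. The move $S_i$ joins $v_i$ to a new vertex, which becomes the $i$th
terminal. The move $P_i$ joins $v_j$ to $v_k$. Let $\be_0,\ldots,\be_4$ be the
standard basis of $\C^5$. Sorting forests according to whether they contain the
new edge gives
\begin{equation}\label{moves}
\begin{aligned}
S_i:&\quad f\mapsto f+\alpha A_if\ , & A_if&=f_0\,\be_i+(f_j+f_k)\,\be_4\ ,\\
P_i:&\quad f\mapsto \alpha f+B_if\ , & B_if&=f_4\,\be_i+(f_j+f_k)\,\be_0\ .
\end{aligned}
\end{equation}
The quadratic form
$$Q(f)=f_0f_4-q(f_1,f_2,f_3)$$
is preserved by $S_i$ and multiplied by $\alpha^2$ under $P_i$. A single vertex
has $f=\be_0$. Hence $Q(f)=0$ for every graph obtained from it by moves.

\section{The change of variables}\label{sectchange}
We first treat graphs built by moves, and then assemble the general graph from
these. It is convenient to work up to scaling.

\begin{defn}
A \emph{chart} for a connected graph $L$ with $n$ edges is a map
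$\alpha:X\to\R_+^n$, where $X$ is a product of coloured simplices, such that:
\begin{enumerate}
\item $(\lambda,u)\mapsto\lambda\alpha(u)$ is a diffeomorphism
$\R_+\times X\to\R_+^n$;
\item it pulls back the measure $\prod_ed\alpha_e/\alpha_e$ to a monomial times
$du\,d\lambda/\lambda$;
\item the $\alpha_e(u)$ and $\Psi_L(\alpha(u))$ are monomials.
\end{enumerate}
\end{defn}

A chart remains a chart when it is multiplied by a monomial. We can therefore
arrange that $\alpha_N(u)=1$, and Theorem \ref{thmchart} says exactly that $G$
has a chart.

\subsection{Graphs built by moves}

\begin{prop}\label{propchart}
Let $L$ be obtained from a single vertex by $n$ moves, of which the first two
are $S_1,S_2$, and choose two of its terminals. Then $L$ has a chart on one
coloured simplex in which the corresponding polynomial $\Phi_L$ is also a
monomial.
\end{prop}
\begin{proof}
Number the edges $1,\ldots,n$ in order of construction. An edge has colour $i$
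if it was added by $S_i$ or $P_i$.

\emph{First substitution.} At each stage we write $(f_1,f_2,f_3)=\mu\,\xi$,
where $\mu$ is the product of the parameters of the $P$-moves made so far.
Initially $\xi=0$. By (\ref{moves}), an edge $e$ of colour $i$ leaves
$\xi_j,\xi_k$ unchanged and increases $\xi_i$ by
\begin{equation}\label{beta}
\beta_e=\frac{\alpha_ef_0}{\mu}\quad\hbox{for }S_i\ ,\qquad
\beta_e=\frac{f_4}{\alpha_e\mu}\quad\hbox{for }P_i\ ,
\end{equation}
where $\mu,f_0,f_4$ are taken just before the move. Thus $\beta_e$ is
$\alpha_e^{\pm1}$ times a positive function of the earlier parameters. It
follows that $\alpha\mapsto\beta$ is a diffeomorphism of $\R_+^n$ and that
$\prod d\alpha_e/\alpha_e=\prod d\beta_e/\beta_e$ as measures. It is homogeneous
of degree $1$.

The equation $Q(f)=0$ reads
\begin{equation}\label{quadric}
f_0f_4=\mu^2q(\xi)\ .
\end{equation}
An $S$-move fixes $\mu$ and $f_0$, and a $P$-move multiplies $\mu$ and $f_4$ by
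$\alpha_e$. By induction, (\ref{beta}) and (\ref{quadric}) show that from the
second stage on, $\mu,f_0,f_4$ and all the $\alpha_e$ are products of integer
powers of the $\beta_e$ and of the values of $q(\xi)$ at stages $2,\ldots,n$.

\emph{Second substitution.} Let $e^+$ be the next edge of the same colour as
$e$, with $e^+=\infty$ if there is none. Put $y_\infty=0$ and
$$y_e=\Big(\sum_{d\leq e,\ \kappa(d)=\kappa(e)}\beta_d\Big)^{-1}\ ,
\qquad u_e=y_e-y_{e^+}\ .$$
The $\beta_e$ are positive if and only if the $y_e$ are positive and decrease
along each colour. So $\beta\mapsto u$ is a diffeomorphism of $\R_+^n$,
homogeneous of degree $-1$, and $\prod d\beta_e=\prod y_e^{-2}du_e$. We have
$\beta_e=1/y_e$ for the first edge of each colour, and
$\beta_{e^+}=u_e/(y_ey_{e^+})$ for the others.

List the coordinates $u_e$ in decreasing order of $e^+$. The last edges of the
different colours come first, in any order. Then $y_e=u_e+u_{e^+}+\cdots$ is one
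of the forms $y_k$ of (\ref{forms}). At stage $r$ we have $\xi_i=1/y_e$, where
$e$ is the last edge of colour $i$ with $e\leq r$. If colour $3$ has not yet
appeared, then $\xi_3=0$ and $q(\xi)=\xi_1\xi_2$. Otherwise
$$\frac{q(\xi)}{\xi_1\xi_2\xi_3}=\frac1{\xi_1}+\frac1{\xi_2}+\frac1{\xi_3}
=\sum_{e^+>r}u_e\ ,$$
which is one of the forms $s_k$, with $k\geq3$. In both cases $q(\xi)$ is a
monomial. Hence the restriction of $u\mapsto\alpha$ to the simplex is a chart.

Finally, $\Phi_L=\mu(\xi_j+\xi_k)$ at the last stage. This is a monomial if one
of the colours $j,k$ is absent. If both are present, put their last edges at the
head of the list. Then $\xi_j+\xi_k=s_2/(u_1u_2)$ in the new numbering.
\end{proof}

\subsection{Proof of Theorem \ref{thmchart}}\label{sectassemble}
We use induction on $N$. For $N\leq2$ the map $\alpha(u)=u$ is a chart. If $G$
is separable, with charts $\alpha^{1},\alpha^{2}$ for $G_1,G_2$, then
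$(t\alpha^{1},(1-t)\alpha^{2})$ is a chart for $G$, where $(t,1-t)$ ranges over
a further simplex.

Now let $G$ be inseparable with $N\geq3$, and fix an ordering of width at most
$3$. Let $r\geq2$ be the least index with $|V_r|=2$. It exists because
$|V_{N-1}|=2$. We claim that $L=L_r$ has a chart in which $\Phi_L$, taken with
respect to the two vertices of $V_r$, is a monomial. If $r=2$, then $L$ consists
of two edges in series or in parallel, and $\alpha(u)=u$ will do. If $r>2$, then
$L_2$ is a path with vertex set $V_2$, so it is obtained from a vertex by
$S_1,S_2$. By Lemma \ref{lemstep}, the edges $e_3,\ldots,e_r$ are added by
moves, and $V_r$ consists of two of the final terminals. The claim follows from
Proposition \ref{propchart}.

Let $G'$ be obtained from $G$ by replacing $L$ with a single edge $e_0$ between
the vertices of $V_r$. It has fewer edges than $G$, and the ordering
$e_0,e_{r+1},\ldots,e_N$ has width at most $3$. A spanning tree of $G$ meets $L$
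in a spanning tree or in a forest counted by $\Phi_L$. Therefore
$\Psi_G=\Psi_L\Psi_{G'}$, where the parameter of $e_0$ is
$\alpha_0=\Phi_L/\Psi_L$. This ratio has degree $1$, so we can rescale the chart
of $L$ to make it equal to $1$. The substitution
\begin{equation}\label{subst}
\alpha_e=\alpha_0\,\alpha_e(u)\quad(e\in L)\qquad\hbox{then gives}\qquad
\Psi_G=\alpha_0^{h_L}\,\Psi_L(\alpha(u))\,\Psi_{G'}\ ,
\end{equation}
and turns $\prod_{e\in L}d\alpha_e/\alpha_e$ into a monomial times
$du\,d\alpha_0/\alpha_0$. Composing it with a chart for $G'$ gives a chart for
$G$. \qed

\section{Integrals over coloured simplices}\label{sectlinear}
We prove Theorem \ref{thmlinear}. The exponents of the forms are allowed to be
complex, so that integrands can be split up without regard to convergence. Fix a
coloured simplex $\Delta$ with $n$ coordinates, and let $\ell_1,\ldots,\ell_m$
be the list (\ref{forms}) with $s_n=1$ omitted.

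\subsection{Polylogarithms in one variable}\label{sectpolylog}
Let $\Or=\Q[t,t^{-1},(1-t)^{-1}]$. For a word $w$ of length $|w|$ in $dt/t$ and
$dt/(1-t)$, let $\mathrm{Li}_w(t)$ be its iterated integral from $0$ to
$t\in(0,1)$, with the usual regularization $\int_0^tdt/t=\log t$. Let $\Hy_k$ be
the $\Or$-span of the functions $\zeta\,\mathrm{Li}_w$ with
$\zeta\in\MZV_{k-|w|}$. Thus $\Hy_k=0$ for $k<0$. The following facts are
classical; see \cite[\S5]{BrENS} or \cite[Chapter 3]{Pa}.
\begin{enumerate}
\item[(H1)] $\MZV_k\MZV_l\subseteq\MZV_{k+l}$ and $\Hy_k\Hy_l\subseteq\Hy_{k+l}$.
\item[(H2)] Every element of $\Hy_k$ has a primitive in $\Hy_{k+1}$.
\item[(H3)] Near $t=0$, an element of $\Hy_k$ is a finite sum
$\sum_ih_i(t)\log^it$, where $h_i$ is a Laurent series with coefficients in
$\MZV_{k-i}$. The same holds near $t=1$, in the variable $1-t$.
\end{enumerate}

\begin{lem}\label{lemmellin}
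For $h\in\Hy_k$, the integral $M_h(b,c)=\int_0^1t^b(1-t)^ch\,dt$ extends
meromorphically to $\C^2$, with poles only where $b$ or $c$ is an integer. At any
integer point, its Laurent coefficients of total degree $j$ lie in
$\MZV_{k+1+j}$.
\end{lem}
\begin{proof}
Integer shifts of $b,c$ can be absorbed into $h$, so it suffices to work in the
region $\mathrm{Re}\,b,\mathrm{Re}\,c>-1$ and to expand at the origin. If $h$ has
only logarithmic singularities, $M_h$ is holomorphic there. Its coefficients are
rational multiples of the integrals $\int_0^1h\log^it\,\log^{j-i}(1-t)\,dt$,
which lie in $\MZV_{k+1+j}$ by (H1)--(H3).

By (H3) and symmetry, it remains to consider $h=\zeta\,t^{-r}\log^it$ with
$r\geq1$ and $\zeta\in\MZV_{k-i}$. Then $M_h=\zeta\,\partial_b^iB(b-r+1,c+1)$.
This beta function is the product of a rational function lying in
$b^{-1}\Q[[b,c]]$ with
$$\frac{\Gamma(1+b)\Gamma(1+c)}{\Gamma(1+b+c)}
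=\exp\sum_{l\geq2}\frac{(-1)^l\zeta(l)}{l}\big(b^l+c^l-(b+c)^l\big)\ .$$
So its coefficients of degree $j$ lie in $\MZV_{j+1}$, and the result follows.
\end{proof}

\subsection{Analytic continuation and weights}
For $\varphi$ smooth on $\overline\Delta$, put
$$J(a;\varphi)=\int_\Delta\varphi\,\ell_1^{a_1}\cdots\ell_m^{a_m}\,du\ ,
\qquad J(a)=J(a;1)\ .$$
These integrals are holomorphic in the interior of the convex set of $a\in\C^m$
on which $J(a)$ converges absolutely. They are continued by the standard method
of Hepp sectors (compare \cite{Sp}).

\begin{lem}\label{lemcont}
{\rm(a)} For each $R>0$ there are $0\neq D_R\in\Q[a]$ and $\rho\geq0$ such that
$D_R(a)J(a;\varphi)$ extends holomorphically to $\mathrm{Re}\,a_i>-R$, and is
$O(\|\varphi\|_{C^\rho})$ locally uniformly in $a$.

{\rm(b)} There is a single homogeneous polynomial $D\in\Q[\eps]$ such that, for
every $a\in\Z^m$, the function $D(\eps)J(a+\eps;\varphi)$ is holomorphic near
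$\eps=0$, with a bound of the same kind. It is a product of linear forms with
non-negative coefficients, each involving the exponent of some coordinate $u_j$.
\end{lem}
\begin{proof}
Divide $\Delta$ into $n!$ sectors according to the order of the coordinates. On
the sector $u_1>\cdots>u_n$, say, put $t_j=u_{j+1}/u_j$. Each $\ell_i$, and the
Jacobian, is a product of powers of the $t_j$ and a positive smooth function on
$[0,1]^{n-1}$. So the sector contributes
$$\int_{[0,1]^{n-1}}\psi(t,a)\prod_jt_j^{\lambda_j(a)-1}dt_j\ ,$$
where $\psi$ is smooth in $t$, entire in $a$ and linear in $\varphi$. Up to an
integer constant, $\lambda_j(a)$ is the sum of those $a_i$ for which $\ell_i$
involves only $u_{j+1},\ldots,u_n$. Integrating by parts $r$ times in each $t_j$
extends the integral to $\mathrm{Re}\,\lambda_j>-r$, with denominator
$\prod_j\lambda_j(\lambda_j+1)\cdots(\lambda_j+r-1)$. This proves (a). For each
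$j$, at most one of these factors vanishes at a given integer point. So we may
take for $D$ the product of the linear parts of all $\lambda_j$ in all sectors.
\end{proof}

\begin{defn}
A meromorphic function $F$ has \emph{weight at most $w$} at a point $a$ if there
is a non-zero $E\in\Q[\eps]$, vanishing to order $\delta$ at $0$, such that
$E(\eps)F(a+\eps)$ is holomorphic at $0$ and its Taylor coefficients of degree
$j$ lie in $\MZV_{w+j-\delta}$ for all $j$.
\end{defn}

The condition then holds for \emph{every} non-zero $E'\in\Q[\eps]$, of order
$\delta'$, such that $h=E'F$ is holomorphic. To see this, use subscripts for
homogeneous parts. The part of degree $j+\delta$ of $Eh=E'(EF)$ has coefficients
in $\MZV_{w+j-\delta'}$. By induction on $j$, so does $E_\delta h_j$. Hence so
does $h_j$, because multiplication by $E_\delta$ is injective on
$(\C/\MZV_{w+j-\delta'})\otimes_\Q\Q[\eps]$.

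Weights add under products, by (H1). A partial derivative raises the weight by
at most one, by the quotient rule.

\subsection{Partial fractions}
Let $z$ be the sum of the coordinates $u_j$ whose colours belong to some given
set. The next lemma is the reason why no numbers other than multiple zeta values
occur. It is an instance of the total unimodularity of a union of two laminar
families \cite[Chapter 41]{Sch}.

\begin{lem}\label{lem01}
Let $Y$ be a non-empty affine subspace of $\R^n$ defined by $s_n=1$ and the
vanishing of some of the $\ell_i$. If $z$ is constant on $Y$, its value is $0$
or $1$.
\end{lem}
\begin{proof}
Cut $\{1,\ldots,n\}$ after each $k$ for which $s_k=0$ is imposed, and call the
pieces $s$-blocks. Cut each colour class after each of its elements $k$ for
which $y_k=0$ is imposed, and call the pieces $y$-blocks. The equations of $Y$
say that certain $u_j$ vanish, that the last $s$-block has sum $1$ and the others
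have sum $0$, and that certain $y$-blocks have sum $0$. Call the remaining
$y$-blocks free.

Form a bipartite graph on the blocks: whenever $u_j=0$ is not imposed, draw an
edge $j$ between the two blocks containing $j$. The component of the last
$s$-block contains a free block. Otherwise, summing the coordinates of a point of
$Y$ over the edges of this component in two ways would give $1=0$. Choose a path
from the last $s$-block to a free block. Put $u_j=1,-1,\ldots,1$ along it, and
$u_j=0$ elsewhere. This is a point of $Y$ at which one $y$-block has sum $1$ and
all the others have sum $0$. So $z\in\{0,1\}$ there.
\end{proof}

Put $\ell_0=t^{-1}-z$, and consider the ring
$\mathcal R=\Or[\ell_0^{\pm1},\ldots,\ell_m^{\pm1}]$ of functions on
$\Delta\times(0,1)$. Call $I\subseteq\{0,\ldots,m\}$ a \emph{basis} if, for fixed
$t$, the $\ell_i$ with $i\in I$ are affine coordinates on $\Delta$. This does not
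depend on $t$.

\begin{lem}\label{lempartial}
The $\Or$-module $\mathcal R$ is spanned by the products
$\prod_{i\in I}\ell_i^{a_i}$, where $I$ is a basis and $a_i\in\Z$.
\end{lem}
\begin{proof}
Consider $p/\prod\ell_i^{n_i}$ with $p\in\Or[u]$ and $n_i\geq0$. We use induction
on $\sum(i+1)n_i$. If the forms in the denominator have independent linear parts
on $\Delta$, complete them to a basis with some of the $u_j$, and expand $p$ in
this basis.

Otherwise, a minimal dependent set $K$ of them gives a relation
$\sum_{i\in K}r_i\ell_i=\gamma$, with $r_i\in\Q^\times$ and $\gamma$ independent
of $u$. If $0\notin K$, then $\gamma\in\Q$. If $0\in K$, normalize $r_0=1$. The
other forms in $K$ are independent, so they vanish on a non-empty affine
subspace, on which $z=t^{-1}-\gamma$ is constant. By Lemma \ref{lem01}, $\gamma$
is $1/t$ or $(1-t)/t$. In all cases $\gamma$ is zero or a unit of $\Or$. Let
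$j=\min K$, and multiply our fraction by
$$1=\sum_{i\in K}\frac{r_i\ell_i}{\gamma}\quad\hbox{if }\gamma\neq0\ ,\qquad
1=-\sum_{i\in K,\,i>j}\frac{r_i\ell_i}{r_j\ell_j}\quad\hbox{if }\gamma=0\ .$$
Every resulting term has a smaller value of $\sum(i+1)n_i$.
\end{proof}

\subsection{Calculation of the integrals}

\begin{prop}\label{propweight}
The function $J$ has weight at most $\dim\Delta=n-1$ at every integer point.
\end{prop}
\begin{proof}
If $n=1$, then $J=1$. Assume the result for $\Delta$, and let $\Delta^+$ be a
coloured simplex obtained by appending one coordinate. Write its points as
$(tu,1-t)$ with $u\in\Delta$. Let $z$ be the sum of the $u_j$ with
$\kappa(j)\neq\kappa(n+1)$. The forms of $\Delta^+$ are
$$1-tz=t\ell_0\ ,\quad t\ell_1\ ,\ \ldots\ ,\ t\ell_m\ ,\quad t\ ,\quad 1-t\ .$$
Give them the exponents $a_0,\ldots,a_m,a',c$, and use
$b=n-1+a'+\sum a_i$ as a variable in place of $a'$. The integral over $\Delta^+$
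becomes
\begin{equation}\label{fubini}
J^+(a,b,c)=\int_0^1t^b(1-t)^c
\Big(\int_\Delta\ell_0^{a_0}\cdots\ell_m^{a_m}\,du\Big)dt\ .
\end{equation}

\emph{The inner integral.} Let $D$ be as in Lemma \ref{lemcont}, of degree
$\delta$. Apply that lemma with a power of $\ell_0$ as $\varphi$. For each
$g\in\mathcal R$ we obtain a Taylor expansion
$$D(\eps)\int_\Delta g\,\ell_0^{\eps_0}\cdots\ell_m^{\eps_m}\,du
=\sum_\nu g_\nu(t)\,\eps^\nu\ .$$
Here $g_\nu$ is smooth on $(0,1)$ and depends $\Or$-linearly on $g$. We claim
that
\begin{equation}\label{claim}
g_\nu\in\Hy_k\ ,\qquad\hbox{where } k=n-1-\delta+|\nu|\ .
\end{equation}

First look at small $t$. For $a_0\in\Z$ the series
$$\ell_0^{a_0+\eps_0}=t^{-a_0}e^{-\eps_0\log t}
\sum_{r\geq0}\binom{a_0+\eps_0}{r}(-tz)^r$$
converges in every $C^\rho$ norm, and $z^r$ is an integer polynomial in the
$u_j$. By the result for $\Delta$, it follows that $g_\nu$ is a polynomial in
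$\log t$ whose coefficients are Laurent series in $t$ with coefficients in
$\MZV_k$.

We now prove (\ref{claim}) for all $g$ by induction on $|\nu|$. By Lemma
\ref{lempartial} we may assume that $g=\prod_{i\in I}\ell_i^{a_i}$ for a basis
$I$. Take the $\ell_i$, $i\in I$, as variables of integration. The Jacobian is
constant, and $g$ no longer depends on $t$. Each other $\ell_i$ is a fixed linear
form in these variables plus a function $\gamma_i(t)\in\Q+\Q\,t^{-1}$. When all
$\mathrm{Re}\,\eps_i$ are large, the integrand vanishes to high order on the
boundary, so
$$\frac{d}{dt}\int_\Delta g\prod_j\ell_j^{\eps_j}\,du
=\sum_{i\notin I}\eps_i\,\gamma_i'(t)\int_\Delta\frac{g}{\ell_i}\prod_j\ell_j^{\eps_j}\,du\ .$$
This identity continues analytically in $\eps$. Every term on the right has a
factor $\eps_i$, so $g_\nu'\in\Hy_{k-1}$ by induction, and $g_\nu'=0$ if $\nu=0$.
By (H2), $g_\nu$ differs from an element of $\Hy_k$ by a constant. Comparing the
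coefficients of $t^0\log^0t$ at $t=0$ shows that this constant lies in $\MZV_k$.
This proves (\ref{claim}).

\emph{The outer integral.} Fix an integer point $(a,b_0,c_0)$ and take
$g=\prod_{i=0}^m\ell_i^{a_i}$. For bounded exponents, the $C^\rho$ norm of a
power of $\ell_0$ is $O(t^{-C}(1-t)^{-C})$ for some $C$. So when $\mathrm{Re}\,b$
and $\mathrm{Re}\,c$ are large, Lemma \ref{lemcont} allows us to continue
(\ref{fubini}) to a neighbourhood of $a$ and to expand under the integral sign:
\begin{equation}\label{outer}
D(\eps)\,J^+(a+\eps,b,c)=\sum_\nu M_{g_\nu}(b,c)\,\eps^\nu\ .
\end{equation}
Expand each $M_{g_\nu}$ at $(b_0,c_0)$. By (\ref{claim}) and Lemma
\ref{lemmellin}, the right-hand side becomes a formal series in
$\eps,b-b_0,c-c_0$ whose coefficients of total degree $j$ lie in
$\MZV_{n+j-\delta}$.

Finally, Lemma \ref{lemcont}(a) for $\Delta^+$ gives a non-zero rational
polynomial $E$ such that $EJ^+$ is holomorphic for small $\eps$,
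$\mathrm{Re}\,b>b_0-1$ and $\mathrm{Re}\,c>c_0-1$. Multiply (\ref{outer}) by $E$.
The coefficient of each $\eps^\nu$ is an identity with finitely many terms, which
persists throughout this region. So the Taylor series of $EDJ^+$ is $E$ times the
formal series above, and $J^+$ has weight at most $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmlinear}]
Let $\pi\leq 1$ be the product of all the coordinates of all the factors of $X$.
It does not depend on their ordering or colouring. The function
$\int_Xg\,\pi^\sigma du$ is holomorphic for $\mathrm{Re}\,\sigma>0$, and tends to
$\int_Xg\,du$ as $\sigma\to0^+$ by dominated convergence.

Every form is bounded below by a coordinate, so for large $\mathrm{Re}\,\sigma$
we may integrate term by term. We obtain a rational combination of functions
$F(a+\sigma\eta)$. Here $F$ is a partial derivative of order at most $k$ of a
product of functions $J$, the point $a$ is integral, and $\eta$ has entry $1$ for
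the exponents of the coordinates and $0$ for the others. By Proposition
\ref{propweight}, $F$ has weight at most $d+k$ at $a$. By Lemma
\ref{lemcont}(b), $F(a+\eps)=h(\eps)/E(\eps)$ with $h$ holomorphic,
$E\in\Q[\eps]$ homogeneous of some degree $\delta$, and $E(\eta)\neq0$. So the
constant Laurent coefficient of $F(a+\sigma\eta)$ at $\sigma=0$ is
$h_\delta(\eta)/E(\eta)\in\MZV_{d+k}$. By analytic continuation, the
corresponding combination of these coefficients is $\int_Xg\,du$.
\end{proof}

\section{The weight of the residue}\label{sectresidue}
Theorem \ref{main}(i) gives $I_G\in\MZV_{N-1}$. To gain two in the weight, we
trade three integrations for one logarithm. For $\xi\in\R_+^3$, put
$\eta_i=1/\xi_i$ and $\eta_S=\sum_{i\in S}\eta_i$. The substitution
$w_i=1/(\xi_i+\beta_i)$ gives
\begin{equation}\label{three}
\int_{\R_+^3}\frac{d^3\beta}{q(\xi+\beta)^2}
=\int_{0<w_i<\eta_i}\frac{d^3w}{(w_1+w_2+w_3)^2}
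=\sum_{\emptyset\neq S\subseteq\{1,2,3\}}(-1)^{|S|}\eta_S\log\eta_S\ ,
\end{equation}
since $-s\log s$ has third derivative $s^{-2}$. Call this function $T(\eta)$. It
is homogeneous of degree $1$.

\begin{proof}[Proof of Theorem \ref{main}{\rm(ii)}]
We use induction on $N$. For a subgraph $\gamma$ with $N_\gamma$ edges, put
$\omega(\gamma)=N_\gamma-2h_\gamma$. This is positive on non-empty strict
subgraphs, and $\omega(G)=0$. It is additive over a separation, so $G$ is
inseparable.

Suppose that $G$ is divided into subgraphs $L,L'$ with exactly two common
vertices. Both are connected, since $G$ is inseparable. Hence
$h_G=h_L+h_{L'}+1$, which forces $\omega(L)=\omega(L')=1$. In particular $N_L$ is
odd. It follows that $G$ has no parallel edges and no vertices of degree two, and
so $N\geq6$. Let $r$, $L=L_r$ and $G'$ be as in \S\ref{sectassemble}.

\emph{Suppose that $r<N-1$.} Since $\omega(L)=1$, replacing $e_0$ by $L$ in a
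subgraph of $G'$ does not change $\omega$. So $G'$ is primitive divergent, with
$N-r+1>2$ edges. Make the substitution (\ref{subst}) in $I_G$. The power of
$\alpha_0$ which it produces is $r-1-2h_L=0$. Hence $I_G$ is $I_{G'}$ times the
integral of a monomial in dimension $r-1$, and the latter converges because $I_G$
does. By induction and Theorem \ref{thmlinear},
$I_G\in\MZV_{N-r-2}\,\MZV_{r-1}\subseteq\MZV_{N-3}$.

\emph{Suppose that $r=N-1$.} Then $L_{N-3}$ is built by moves, and its terminals
are the three vertices of $V_{N-3}$. Its third edge has colour $3$, since any
other move would create parallel edges or a vertex of degree two in $G$. Let
$f,\mu,\xi$ belong to $L_{N-3}$, as in the proof of Proposition \ref{propchart}.
A vertex outside $V_{N-3}$ which lies on one of the last three edges has degree
at least $3$, so it lies on all of them. These edges therefore form a triangle or
a star on the terminals. Denote their parameters by
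$\alpha'_1,\alpha'_2,\alpha'_3$.

A triangle is added by $P_1,P_2,P_3$. By (\ref{beta}) and (\ref{quadric}),
$$\beta_i=\frac{f_4}{\alpha'_i\mu}\ ,\qquad
\Psi_G=\frac{\alpha'_1\alpha'_2\alpha'_3\,\mu^2q(\xi+\beta)}{f_4}\ ,\qquad
\frac{d^3\alpha'}{\Psi_G^2}=\frac{1}{\mu f_4}\,\frac{d^3\beta}{q(\xi+\beta)^2}\ .$$
A star is added by $S_1,S_2,S_3$ followed by identifying the new terminals, so
$\Psi_G$ is the new value of $f_4$. In this case
$$\beta_i=\frac{\alpha'_if_0}{\mu}\ ,\qquad
\Psi_G=\frac{\mu^2q(\xi+\beta)}{f_0}\ ,\qquad
\frac{d^3\alpha'}{\Psi_G^2}=\frac{1}{\mu f_0}\,\frac{d^3\beta}{q(\xi+\beta)^2}\ .$$
Compute $I_G$ on $\alpha_1=1$, apply (\ref{three}), and use the chart of
Proposition \ref{propchart} for $L_{N-3}$. Its first three coordinates are the
$1/\xi_i$. Since $T$ is homogeneous, we obtain
$$I_G=\int_\Delta g(u)\,T(u_1,u_2,u_3)\,du\ ,\qquad\dim\Delta=N-4\ ,$$
where $g$ is a monomial for every ordering of $u_1,u_2,u_3$. The argument of each
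logarithm in $T$ is one of $s_1,s_2,s_3$ for a suitable such ordering. Theorem
\ref{thmlinear} with $k=1$ gives $I_G\in\MZV_{N-3}$.
\end{proof}

\begin{example}
The wheel with three spokes is built by $S_1,S_2,S_3,P_1,P_2,P_3$. Here
$\alpha_i=1/u_i$ for $i\leq3$, $g=1/(u_1u_2u_3)$ and
$T=\sum_i\big((1-u_i)\log(1-u_i)-u_i\log u_i\big)$. Therefore
$$\int_\Delta g\,T\,\pi^\sigma du=3B(\sigma,\sigma)\int_0^1
\big(t^\sigma(1-t)^{2\sigma}-t^{2\sigma}(1-t)^\sigma\big)\log(1-t)\,\frac{dt}{t}\ .$$
Since $B(\sigma,\sigma)\sim2/\sigma$, the limit $\sigma\to0$ gives the known
value
$$I_G=6\int_0^1\log\frac{1-t}{t}\,\log(1-t)\,\frac{dt}t=6\,\zeta(3)\ .$$
\end{example}

\section{Relative cohomology}\label{sectmotive}
The change of variables describes only an open part of the hypersurface
complement. To prove Theorem \ref{main}(iii) we return to the recursion
(\ref{moves}), which holds everywhere.

A mixed Hodge structure is mixed Tate if its weight-graded pieces are sums of
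copies of the $\Q(-j)$. Call a complex variety $S$ \emph{Tate} if every
$H^i_c(S;\Q)$ is mixed Tate. If $Y\subseteq S$ is closed and two of $Y$, $S$,
$S\setminus Y$ are Tate, then so is the third, by the long exact sequence. By the
K\"unneth formula, products of Tate varieties are Tate, and $S$ is Tate whenever
$S\times\G_m$ is.

\subsection{Linear algebra on the quadric}
The form $Q$ is non-degenerate on $V=\C^5$. Let $C\subset V$ be its zero locus,
and put $\langle v,w\rangle=Q(v+w)-Q(v)-Q(w)$. A linear subspace is
\emph{isotropic} if it is contained in $C$. Its dimension is then at most $2$.
Each operator $A_i$, $B_i$ has the form
\begin{equation}\label{wedge}
Av=\langle p,v\rangle\,p'-\langle p',v\rangle\,p\ ,
\end{equation}
where $p,p'$ span an isotropic plane $\Pi$: take $p'=\be_i$, and $p=\be_4$ or
$\be_0$. (This is a form of the symplectic action on electrical networks
described in \cite{LP}.) Such an $A$ is skew and satisfies $A^2=0$. Its image is
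$\Pi$, and $C\cap\ker A=\Pi$ because $\Pi$ is maximal isotropic. A change of
basis of $\Pi$ with determinant $1$ does not alter $A$.

\begin{defn}
A morphism of varieties $f:S\to C$ is \emph{good} if $f^{-1}(Z)$ is Tate whenever
$Z$ is $V$, a linear hyperplane, or an isotropic subspace (including $0$).
\end{defn}

\begin{lem}\label{lemgood}
Let $f:S\to C$ be good, and let $A$ be as in $(\ref{wedge})$.

{\rm(a)} If $\theta:V\to V$ is linear, with kernel $\ker A$ and isotropic image,
then $\theta f$ is good.

{\rm(b)} The maps $f+\alpha Af$ and $\alpha f+Af$ from $S\times\G_m$ to $C$ are
good.
\end{lem}
\begin{proof}
(a) The subspace $\theta^{-1}(Z)$ is $V$, a hyperplane, or $\ker A$, and
$f^{-1}(\ker A)=f^{-1}(\Pi)$.

(b) The two maps differ by $\alpha\mapsto1/\alpha$ and a non-zero scalar factor,
so we consider the first. It suffices to show that
$$W=\{(s,\alpha)\in S\times\A^1:\ f(s)+\alpha Af(s)\in Z\}$$
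is Tate, because its fibre over $\alpha=0$ is $f^{-1}(Z)$. The condition defining
$W$ can also be written $f(s)\in(1-\alpha A)Z$. If $AZ\subseteq Z$, then
$W=f^{-1}(Z)\times\A^1$. Assume from now on that $AZ\not\subseteq Z$.

\emph{Let $Z=w^\perp$ be a hyperplane.} Then $Aw\neq0$, so $w$ and $Aw$ are
independent. The equation of $W$ is
$\langle f,w\rangle=\alpha\langle f,Aw\rangle$. Its open part
$\langle f,Aw\rangle\neq0$ is isomorphic to $S\setminus f^{-1}((Aw)^\perp)$,
which is Tate. The rest is $f^{-1}(Z')\times\A^1$, where $Z'=\{w,Aw\}^\perp$ has
dimension $3$. The vector $Aw$ lies in $Z'$ and is orthogonal to it, so $Q$ has
rank at most $2$ on $Z'$. Thus $C\cap Z'$ is the union of two isotropic planes,
possibly equal. The preimages of these planes and of their intersection are Tate,
and hence so is $f^{-1}(Z')$.

\emph{Let $Z$ be isotropic.} A non-zero vector of $Z\cap\ker A=Z\cap\Pi$ could
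serve as $p$ in (\ref{wedge}), which would give $AZ\subseteq\C p\subseteq Z$. So
$A$ is injective on $Z$, and $Z^+=Z\oplus AZ$ is a direct sum. For $z,z'\in Z$,
$$Q(z+Az')=\langle p,z'\rangle\langle p',z\rangle-\langle p',z'\rangle\langle p,z\rangle\ .$$
By injectivity, this vanishes if and only if $z,z'$ are linearly dependent. So
$Z^+$ is an isotropic plane if $\dim Z=1$, and it is a hyperplane if $\dim Z=2$.
Moreover, the points of $(C\cap Z^+)\setminus AZ$ are exactly the vectors
$z-\alpha Az$ with $0\neq z\in Z$, and $\alpha$ is a regular function of such a
point. Therefore the open part $f\neq0$ of $W$ is isomorphic to
$f^{-1}(Z^+)\setminus f^{-1}(AZ)$. The rest is $f^{-1}(0)\times\A^1$. Both are
Tate.
\end{proof}

\begin{prop}\label{proptorus}
If $G$ is connected and $vw(G)\leq3$, then
$U_G=\{\alpha\in\G_m^N:\Psi_G\neq0\}$ is Tate.
\end{prop}
\begin{proof}
If $G$ is separable, then $U_G=U_{G_1}\times U_{G_2}$. So let $G$ be inseparable,
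with an ordering of width at most $3$. We show that each $L_r$ has a choice of
terminals, including all vertices of $V_r$, for which the forest vector is a good
map $\G_m^r\to C$. The forest vector of a single vertex is good, and moves
preserve goodness by Lemma \ref{lemgood}(b). The graph $L_1$ is obtained by
$S_1$.

By Lemma \ref{lemstep}, a move takes us from $L_r$ to $L_{r+1}$, except possibly
in case (b) with $|V_r|=2$. There, write $V_r=\{v_j,v_k\}$, where $v_k$ lies on
$e_{r+1}$, and first change the terminals to $(v_j,v_k,v_k)$. The forest vector
becomes $(f_0,f_j+f_k,0,0,0)$, which is good by Lemma \ref{lemgood}(a) with
$A=A_i$. Then apply $S_3$.

For $r=N$, the variety $U_G$ is the complement of the preimage of the hyperplane
$f_0=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}(iii)}
By definition \cite[\S4]{Br},
$$\Mot_G=H^{N-1}\big(\mathcal P\setminus X',\,B'\setminus X'\big)\ .$$
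Here one blows up $(\Pro^1)^N$ successively along certain intersections of the
divisors $\alpha_e=0,\infty$ and their strict transforms, and $\mathcal P$ is the
slice $\alpha_N=1$ of the result. The divisors $B'$ and $X'$ are cut out on this
slice by the total transform of the divisors $\alpha_e=0,\infty$ and the strict
transform of the graph hypersurface. We need only that $\mathcal P$ is a smooth
toric variety with torus $\G_m^{N-1}$ and boundary $B'$, and that the
hypersurface $X'$ meets the torus in $\Psi_G=0$. The argument therefore applies
to the motive of \cite{BEK} as well.

Let $O$ be a torus orbit. It is given by $t_1=\cdots=t_r=0$ in a toric affine
open set $\A^r\times\G_m^{N-1-r}$. There, $X'$ is defined by a regular function
$F$, which is $\Psi_G$ times a Laurent monomial in the coordinates. If $F$
vanishes on $O$, then $O\setminus X'$ is empty. Otherwise $F|_O$ consists of the
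terms of least total degree in $t_1,\ldots,t_r$. Let $w_e$ be the total degree of
$\alpha_e$ in these variables. The terms in question come from the part
$\Psi^w_G$ of $\Psi_G$ given by the spanning trees $T$ which maximize
$\sum_{e\in T}w_e$. By homogeneity,
$$(O\setminus X')\times\G_m^{r+1}\ \cong\ \{\alpha\in\G_m^N:\Psi_G^w\neq0\}\ .$$
For each value $c$ of $w$, form a minor of $G$ by contracting the edges with
$w_e>c$ and deleting those with $w_e<c$. By the greedy algorithm, the maximizing
trees are obtained by choosing a spanning tree in each connected component
$\gamma$ of each of these minors. So $\Psi_G^w=\prod_\gamma\Psi_\gamma$, and the
right-hand side above is $\prod_\gamma U_\gamma$. By Proposition
\ref{proptorus}, $O\setminus X'$ is Tate.

Every intersection $B'_I$ of components of $B'$, including
$B'_\emptyset=\mathcal P$, is smooth and is a finite union of orbits. Hence
$B'_I\setminus X'$ is Tate, and its ordinary cohomology is mixed Tate by
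Poincar\'e duality. The spectral sequence of mixed Hodge structures
$$E_1^{i,j}=\bigoplus_{|I|=i}H^j(B'_I\setminus X')\ \Longrightarrow\
H^{i+j}(\mathcal P\setminus X',\,B'\setminus X')$$
shows that $\Mot_G$ is mixed Tate. \qed

\begin{thebibliography}{99}

\bibitem{Ao} {\bf K. Aomoto}: {\it Gauss--Manin connection of integral of
difference products}, J. Math. Soc. Japan 39 (1987), 191--208.

\bibitem{BB} {\bf P. Belkale, P. Brosnan}: {\it Matroids, motives, and a
conjecture of Kontsevich}, Duke Math. J. 116 (2003), 147--188.

\bibitem{BEK} {\bf S. Bloch, H. Esnault, D. Kreimer}: {\it On motives associated
to graph polynomials}, Comm. Math. Phys. 267 (2006), 181--225.

\bibitem{BK} {\bf D. Broadhurst, D. Kreimer}: {\it Knots and numbers in $\phi^4$
theory to 7 loops and beyond}, Int. J. Mod. Phys. C 6 (1995), 519--524.

\bibitem{Br} {\bf F. Brown}: {\it On the periods of some Feynman integrals},
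\url{arXiv:0910.0114}.

\bibitem{BrENS} {\bf F. Brown}: {\it Multiple zeta values and periods of moduli
spaces $\overline{\mathfrak M}_{0,n}$}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 42
(2009), \url{arXiv:math/0606419}.

\bibitem{BrNL} {\bf F. Brown}: {\it Non-linear geometry of multiple zeta values},
\url{arXiv:2604.22735}.

\bibitem{BS} {\bf F. Brown, O. Schnetz}: {\it A K3 in $\phi^4$}, Duke Math. J.
161 (2012), 1817--1862.

\bibitem{BY} {\bf F. Brown, K. Yeats}: {\it Spanning forest polynomials and the
transcendental weight of Feynman graphs}, Comm. Math. Phys. 301 (2011), 357--382.

\bibitem{LP} {\bf T. Lam, P. Pylyavskyy}: {\it Electrical networks and Lie
theory}, Algebra Number Theory 9 (2015), 1401--1418.

\bibitem{Pa} {\bf E. Panzer}: {\it Feynman integrals and hyperlogarithms}, PhD
thesis, Humboldt-Universit\"at zu Berlin (2015), \url{arXiv:1506.07243}.

\bibitem{Sch} {\bf A. Schrijver}: {\it Combinatorial Optimization: Polyhedra and
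Efficiency}, Springer (2003).

\bibitem{Sp} {\bf E. Speer}: {\it Analytic renormalization}, J. Math. Phys. 9
(1968), 1404--1410.

\bibitem{Te} {\bf T. Terasoma}: {\it Selberg integrals and multiple zeta values},
Compositio Math. 133 (2002), 1--24.

\bibitem{To} {\bf R. Tosi}: {\it Periods of hyperplane arrangements and multiple
polylogarithms}, \url{arXiv:2602.24126}.

\end{thebibliography}
\end{document}
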